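\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Morphisms from Fano manifolds]{Morphisms from Fano manifolds of high pseudoindex to homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Fano manifold of pseudoindex $\iota$.

We consider morphisms $f:X\to G/P$, where $G$ is a simple algebraic group of any type and $P$ is a parabolic subgroup. We show that $f$ is constant as soon as $\iota$ exceeds the Coxeter number of $G$. This extends Tango's theorem from projective spaces to all Fano manifolds. It settles Peternell's question on the index when the target is a Grassmannian or any other minuscule variety. It also gives the optimal bound for the length of a Fano-Mori contraction with a smooth jumping fibre.
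\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold, with index $i_X$ and pseudoindex $\iota_X$ (see Section \ref{notation}). Let $G$ be a simple algebraic group of rank $r$ and let $P\subset G$ be a parabolic subgroup. Write $d_1\le\dots\le d_r$ for the degrees of the basic invariants of the Weyl group, so that $h=d_r$ is the Coxeter number.

Tango proved that every morphism from $\PP^n$ to a Grassmannian of subspaces of $\C^m$ is constant if $n+1>m$ (\cite{Tan74}). The two numbers being compared are the indices of the source and of the target. A question of Peternell asks whether this is a general phenomenon: given a non-constant morphism $X\to Y$ between Fano manifolds of Picard number one and of the same dimension, is $i_X\le i_Y$? (See \cite{Ame04}.)

Tango's proof takes place in the cohomology ring of the source, and for an arbitrary Fano manifold no description of this ring is available. We use the quantum cohomology ring in its place, and obtain the following.

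\begin{theorem}\label{main}
Let $X$ and $G/P$ be as above and let $f:X\to G/P$ be a continuous map. Then
$$
\dim f^*H^2(G/P,\C)\ \le\ \#\{j:\ d_j\ge\iota_X\}.
$$
In particular, if $\iota_X>h$, then every morphism $X\to G/P$ is constant.
\end{theorem}

Nothing is assumed on the dimension, the Picard number or the linear systems of $X$. The condition $\iota_X>h$ is optimal in types $A$, $B$, $C$, $D$, $E_6$, $E_7$. In the three remaining types it is within one of being optimal (Remark \ref{sharp}).

Here are two applications. The \emph{minuscule} varieties are the Grassmannians, the quadrics of even dimension at least four, the spinor varieties, the Cayley plane $E_6/P_1$ and the Freudenthal variety $E_7/P_7$.

\begin{theorem}\label{applications}
\begin{itemize}
\item[A)] Let $Y$ be a minuscule variety and let $X$ be a Fano manifold with a non-constant morphism to $Y$. Then $i_X\le\iota_X\le i_Y$.

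\item[B)] Let $\varphi:X\to Z$ be a Fano-Mori contraction of a smooth quasi-projective variety and set $m=\dim Z$. Suppose that a scheme-theoretic fibre $F$ is smooth and that $\dim F>\dim X-m$. Then $F$ contains a rational curve $C$ with $-K_X\cdot C\le m-1$.
\end{itemize}
\end{theorem}

The bound in part B is attained. If $F$ is allowed to be singular, there is no bound in terms of $m$ at all (Examples \ref{ex1} and \ref{ex2}).

Tango's theorem was extended to morphisms between Grassmannians in \cite{NO22}. For targets of classical type, \cite{MOS22} and \cite{HLL22} give a criterion in terms of the effective good divisibility of the source, and they compute this invariant for homogeneous varieties; see also \cite{MOS17}. Morphisms between Fano manifolds of Picard number one are studied in \cite{Sch99} and \cite{Ame04} in dimension three, and in \cite{SZ22} for targets of large index. Part A answers Peternell's question for minuscule targets of every dimension, and it does not require surjectivity. We do not answer the question for an arbitrary target.

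The one deep input is a theorem of \cite{OAI26} on the eigenvalues of quantum multiplication, stated below as Theorem \ref{spectral}.

\section{Notation}\label{notation}

We work over $\C$. A \emph{Fano manifold} is a smooth connected projective variety $X$ of positive dimension with $-K_X$ ample. Its \emph{index} $i_X$ is the largest integer dividing $-K_X$ in $\mathrm{Pic}(X)$. Its \emph{pseudoindex} $\iota_X$ is the minimum of $-K_X\cdot C$ over the rational curves $C\subset X$. Thus $i_X\le \iota_X$.

A \emph{Fano-Mori contraction} of a smooth variety $X$ is a projective surjective morphism $\varphi:X\to Z$ with connected fibres, such that $Z$ is normal and $-K_X$ is $\varphi$-ample.

\begin{Definition}
Let $f:X\to Y$ be a non-constant morphism from a Fano manifold to a projective variety. We denote by $\iota_f$ the minimum of $-K_X\cdot C$ over the rational curves $C$ which are not contracted by $f$.
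\end{Definition}

Such curves exist because $X$ is rationally connected, and $\iota_f\ge\iota_X$.

\medskip
The Grassmannian of $k$-dimensional subspaces of $\C^m$ is written $\Gr(k,m)$. It is homogeneous under $\mathrm{SL}_m$, whose Coxeter number is $m$.

For any $G$, let $\mathfrak t$ be a Cartan subalgebra, $W$ the Weyl group and $W_P\subset W$ the Weyl group of a Levi factor of $P$. The ring $\C[\mathfrak t]^{W_P}$ is a graded polynomial ring, and $\C[\mathfrak t]^W=\C[p_1,\dots,p_r]$ with $\deg p_j=d_j$. By Borel's theorem \cite{Bor53},
\begin{equation}\label{borel}
H^{*}(G/P,\C)=\C[\mathfrak t]^{W_P}/(p_1,\dots,p_r).
\end{equation}
Here and below a class in $H^{2k}$ is said to have degree $k$.

\medskip
Let $X$ be a Fano manifold of Picard number $\rho$ and put
$$
H=\bigoplus_k H_k,\qquad H_k=H^{2k}(X,\C).
$$
Fix a basis $D_1,\dots,D_\rho$ of the N\'eron-Severi group. It is also a basis of $H_1$, since $H^2(X,\cO_X)=0$. For a numerical curve class $\beta$ set $d_\beta=-K_X\cdot\beta$ and $q^\beta=\prod_j q_j^{D_j\cdot\beta}$. We write $\beta>0$ if $\beta$ is the class of a non-constant stable map of genus zero.

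Let $\K$ be an algebraic closure of $\C(q_1,\dots,q_\rho)$. The even \emph{small quantum cohomology} of $X$ is $QH=H\otimes_\C\K$, with the product
$$
a*b=a\cup b+\sum_{\beta>0}q^\beta\,(a*b)_\beta,
\qquad
\int_X(a*b)_\beta\cup c=\langle a,b,c\rangle_\beta
$$
for $a,b,c\in H$. The brackets denote genus zero Gromov-Witten invariants. We use the following standard properties (see \cite{Beh97}).
\begin{itemize}
\item[(i)] $QH$ is a commutative and associative $\K$-algebra with unit $1$.
\item[(ii)] If $a\in H_k$ and $b\in H_l$, then $(a*b)_\beta\in H_{k+l-d_\beta}$.
\item[(iii)] $\langle a,1,c\rangle_\beta=0$ for every $\beta>0$.
\end{itemize}
The sum defining $a*b$ is finite, by (ii) and the ampleness of $-K_X$.

\begin{theorem}[{\cite[Proposition 4.1]{OAI26}}]\label{spectral}
Let $X$ be a Fano manifold with $\iota_X\ge2$. Put the commuting operators $D_1*,\dots,D_\rho*$ on $QH$ simultaneously in upper triangular form. Then there is a position on the diagonal whose entries $\lambda_1,\dots,\lambda_\rho\in\K$ are algebraically independent over $\C$.
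\end{theorem}

The algebras that we map to $H$ are of the following kind:
\begin{enumerate}
\item[$(\star)$] $S=\C[z_1,\dots,z_s]$ is a polynomial ring whose variables have positive integral degrees; $p_1,\dots,p_t\in S$ are homogeneous of positive degree; the quotient $R=S/(p_1,\dots,p_t)$ has finite dimension over $\C$; and $u:R\to H$ is a homomorphism of graded $\C$-algebras for the cup product.
\end{enumerate}

\begin{Definition}
In the setting $(\star)$, we say that $u$ is \emph{undeformed below degree $N$} if $u(a)*u(b)=u(ab)$ for all homogeneous $a,b\in R$ with $\deg a+\deg b<N$.
\end{Definition}

\section{Existence of relations of high degree}\label{relations}

This section contains the proof of Theorem \ref{main}. We deduce it from Proposition \ref{count}, which applies to more general targets and to vector bundles.

\medskip
First we turn the eigenvalues of Theorem \ref{spectral} into a character of the whole ring.

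\begin{Lemma}\label{character}
Let $X$ be a Fano manifold with $\iota_X\ge2$. There is a homomorphism of $\K$-algebras $\chi:QH\to\K$ which sends every $\C$-linearly independent subset of $H_1$ to a set of elements algebraically independent over $\C$.
\end{Lemma}

\begin{proof}
Take $\lambda_1,\dots,\lambda_\rho$ as in Theorem \ref{spectral}. The joint generalized eigenspace of the operators $D_j*$ for this tuple is non-zero, so it contains a common eigenvector $v\ne0$. The ideal of $QH$ generated by the elements $D_j-\lambda_j$ annihilates $v$. It is therefore contained in a maximal ideal.

Since $QH$ has finite dimension over the algebraically closed field $\K$, the residue field of this maximal ideal is $\K$. The quotient map $\chi$ satisfies $\chi(D_j)=\lambda_j$. Algebraic independence is preserved by an invertible $\C$-linear change of the $\lambda_j$, and this gives the assertion.
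\end{proof}

\begin{corollary}\label{key}
Let $X$ be a Fano manifold with $\iota_X\ge2$ and let $u:R\to H$ be as in $(\star)$. If $u$ is undeformed below degree $N$, then
$$
\dim u(R_1)\le\#\{j:\ \deg p_j\ge N\}.
$$
\end{corollary}

\begin{proof}
For $p\in S$ we write $u(p)$ for the image of the class of $p$. Since $QH$ is commutative, there is a homomorphism of $\C$-algebras
$$
\Phi:S\to (QH,*),\qquad \Phi(z_i)=u(z_i).
$$
It coincides with $u$ in degrees $0$ and $1$.

We claim that $\Phi(p)=u(p)$ for every homogeneous $p$ of degree less than $N$. It is enough to treat monomials, and we use induction on the number of factors. If $p=z_ip'$ has degree less than $N$, then
$$
\Phi(p)=\Phi(z_i)*\Phi(p')=u(z_i)*u(p')=u(p).
$$
This proves the claim. In particular $\Phi(p_j)=0$ whenever $\deg p_j<N$. Hence $\Phi$ factors through the graded ring
$$
T=S/(p_j:\ \deg p_j<N).
$$

We now estimate the Krull dimension of $T$ from both sides. Let $\chi$ be as in Lemma \ref{character}. The image of $\chi\circ\Phi:T\to\K$ is a finitely generated domain over $\C$ which contains $\chi(u(R_1))$. Its transcendence degree is thus at least $\dim u(R_1)$, and so
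$$
\dim T\ge\dim u(R_1).
$$
On the other hand, the quotient of $T$ by those $p_j$ which have degree at least $N$ is $R$, which has finite dimension over $\C$. By the graded Nakayama lemma, $T$ is a finite module over the subalgebra generated by these $p_j$. Therefore $\dim T$ is at most their number.
\end{proof}

\begin{Proposition}\label{count}
Let $X$ be a Fano manifold.
\begin{itemize}
\item[1] For every $u:R\to H$ as in $(\star)$ we have
$$
\dim u(R_1)\le\#\{j:\ \deg p_j\ge\iota_X\}.
$$

\item[2] Suppose that $\iota_X\ge2$ and let $f:X\to G/P$ be a non-constant morphism. Then
$$
\dim f^*H^2(G/P,\C)\le\#\{j:\ d_j\ge\iota_f\}.
$$
In particular $\iota_f\le h$.

\item[3] Let $E$ be a nef vector bundle on $X$ with $c_1(E)\neq0$. Then $\cO_{\PP(E)}(1)$ has numerical dimension at least $\iota_X-1$.
\end{itemize}
\end{Proposition}

\begin{remark}\label{sharp}
That relations of low degree survive in quantum cohomology is a familiar principle. Siebert and Tian use it in \cite{ST97} to compute the quantum cohomology of Grassmannians; here it is applied to relations pulled back from the target. For $X=\PP^n$ and a Grassmannian target, Point 1 amounts to Tango's argument with Chern classes. The case $R=H$ of Point 1 says that every presentation of the even cohomology ring of $X$ has at least $\rho$ relations of degree at least $\iota_X$.

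To see how sharp Theorem \ref{main} is, take for $f$ the identity of a homogeneous variety of Picard number one. With Bourbaki's numbering we have the following values.
$$
\begin{array}{c|ccccc}
G/P&A_r/P_k&B_r/P_r&C_r/P_1&D_r/P_1&D_r/P_r\\ \hline
\text{index}&r+1&2r&2r&2r-2&2r-2\\
h&r+1&2r&2r&2r-2&2r-2
\end{array}
$$
$$
\begin{array}{c|ccccc}
G/P&E_6/P_1&E_7/P_7&E_8/P_8&F_4/P_4&G_2/P_1\\ \hline
\text{index}&12&18&29&11&5\\
h&12&18&30&12&6
\end{array}
$$
The inequality of Theorem \ref{main} can be an equality in higher Picard number as well. This happens for the identity of $G/B$, where $\iota=2$ and $\rho=r$. It also happens for the identity of the point-hyperplane incidence variety of $\PP^r$, $r\ge 2$, where $\iota=r$ and $\rho=2$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{count}.1]
Suppose first that $\iota_X=1$. The right hand side is then $t$. Since $R$ has Krull dimension zero, $t\ge s\ge\dim R_1$.

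Now let $\iota_X\ge2$. Every $\beta>0$ has $d_\beta\ge\iota_X$. So if $a\in H_k$, $b\in H_l$ and $k+l<\iota_X$, property (ii) gives $(a*b)_\beta=0$ for all $\beta>0$. Thus $u$ is undeformed below degree $\iota_X$, and Corollary \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}.2]
Let $R=H^*(G/P,\C)$, presented as in \eqref{borel}, and let $u=f^*$. We check that $u$ is undeformed below degree $\iota_f$. Take homogeneous $a,b\in R$ with $\deg a+\deg b<\iota_f$, a class $\beta>0$, and an ample divisor $A$ on $G/P$.

Assume that $f^*A\cdot\beta>0$. A stable map of class $\beta$ then has a component whose image is a rational curve not contracted by $f$. The other components have non-negative anticanonical degree, so $d_\beta\ge\iota_f$. By (ii) we get $(f^*a*f^*b)_\beta=0$.

Assume that $f^*A\cdot\beta=0$. The image of every stable map of class $\beta$ is then contracted by $f$ to a point. Hence $f\circ\mathrm{ev}_1$ and $f\circ\mathrm{ev}_2$ agree as continuous maps on the coarse moduli space of three-pointed stable maps of class $\beta$. They induce the same map in cohomology with complex coefficients. By (iii), for every $c\in H$,
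$$
\langle f^*a,f^*b,c\rangle_\beta=\langle f^*(ab),1,c\rangle_\beta=0 .
$$
So $(f^*a*f^*b)_\beta=0$ in this case too.

The inequality now follows from Corollary \ref{key}. Its left hand side is positive, because $f^*A$ has positive degree on any curve not contracted by $f$. Therefore $h=d_r\ge\iota_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}.3]
Let $e$ be the rank of $E$ and let $\pi:\PP(E)\to X$ be the bundle of one-dimensional quotients. Put $\xi=c_1(\cO_{\PP(E)}(1))$, let $\nu$ be its numerical dimension, and set $m=\nu+1\ge e$.

We first note that $\xi^m=0$ in cohomology. This is clear if $m>\dim\PP(E)$. Otherwise fix an ample class $A$. For $\varepsilon>0$ the class $(\xi+\varepsilon A)^m$ is represented by the $m$-th power of a K\"ahler form. As $\varepsilon\to0$, the mass of this positive form tends to $\xi^m\cdot A^{\dim\PP(E)-m}=0$. So its integral against any fixed closed form tends to zero, and $\xi^m=0$ by Poincar\'e duality.

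It follows that the Segre classes $s_j=\pi_*\xi^{e-1+j}$ vanish for $j>m-e$. Since $s_1=c_1(E)\ne0$, we have $m>e$. Moreover
$$
(1+c_1(E^*)+\dots+c_e(E^*))\,(1+s_1+\dots+s_{m-e})=1 .
$$
The ring $R=H^*(\Gr(e,m),\C)$ is the quotient of $\C[x_1,\dots,x_e,y_1,\dots,y_{m-e}]$, where $\deg x_j=\deg y_j=j$, by the homogeneous components of
$$
(1+x_1+\dots+x_e)(1+y_1+\dots+y_{m-e})-1.
$$
These have degrees $1,\dots,m$. So $x_j\mapsto c_j(E^*)$, $y_j\mapsto s_j$ defines a homomorphism $u:R\to H$ as in $(\star)$ with $u(R_1)\ne0$. By Point 1 we get $m\ge\iota_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Proposition \ref{count}.1 for $u=f^*$ and the presentation \eqref{borel}. If $\iota_X>h$, it says that $f^*$ vanishes on $H^2(G/P,\C)$. When $f$ is a morphism, the pull-back of an ample divisor is then numerically trivial, so $f$ is constant.
\end{proof}

\section{Bounds for the index and the length}\label{bounds}

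Let $\varphi:X\to Z$ be a Fano-Mori contraction of a smooth quasi-projective variety, with $\dim Z=m$. Assume that the scheme-theoretic fibre $F$ over $z\in Z$ is smooth of codimension $c<m$. Then $F$ is irreducible of positive dimension, and $1\le c<m$. Let $N^*$ be its conormal bundle.

\begin{Lemma}\label{conormal}
Under these assumptions $F$ is a Fano manifold, and there is a non-constant morphism $g:F\to\Gr(m-c,m)$ such that
$$
-K_F=-K_X|_F+g^*\cO(1).
$$
\end{Lemma}

\begin{proof}
The maximal ideal $\mathfrak m_z\subset\cO_{Z,z}$ has a reduction $J=(t_1,\dots,t_m)$ generated by $m$ elements (\cite{NR54}). That is, $\mathfrak m_z^{k+1}=J\mathfrak m_z^{k}$ for some $k$.

Let $x\in F$ and let $I=\mathfrak m_z\cO_{X,x}$ be the ideal of $F$ at $x$. Then $I^{k+1}=JI^k$. Since $X$ and $F$ are smooth,
$$
\bigoplus_{j\ge 0} I^j/\mathfrak m_xI^j=\mathrm{Sym}(N^*\otimes\C(x))
$$
is a polynomial ring. In this ring the linear forms defined by $t_1,\dots,t_m$ generate an ideal which contains all forms of degree $k+1$. Hence they span $N^*\otimes\C(x)$.

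So $t_1,\dots,t_m$ define a surjection $\cO_F^{\oplus m}\to N^*$. Its kernel gives a morphism $g:F\to\Gr(m-c,m)$ with $g^*\cO(1)=\det N^*$. The formula for $-K_F$ is the adjunction formula. It shows that $-K_F$ is ample.

Suppose that $g$ is constant. Then $c$ linear combinations $t_1',\dots,t_c'$ of the $t_i$ generate $N^*$ at every point of $F$. By Nakayama's lemma their pull-backs generate the ideal of $F$ in a neighbourhood of $F$. As $\varphi$ is proper and surjective, $z$ is an isolated point of $\{t_1'=\dots=t_c'=0\}\subset Z$. This gives $m\le c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{applications}.A]
The variety $Y$ is isomorphic to one of $A_r/P_k$, $D_r/P_1$, $D_r/P_r$, $E_6/P_1$, $E_7/P_7$. In each case $i_Y=h$, as recorded in Remark \ref{sharp}. Since there is a non-constant morphism $X\to Y$, Theorem \ref{main} gives $\iota_X\le h$. Therefore $i_X\le\iota_X\le i_Y$.
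\end{proof}

\begin{proof}[Proof of Theorem \ref{applications}.B]
The hypothesis on $\dim F$ means that $F$ has codimension $c<m$. So Lemma \ref{conormal} applies, and $m\ge2$.

Suppose that $-K_X\cdot C\ge m$ for every rational curve $C\subset F$. By the formula for $-K_F$ we have $\iota_F\ge m\ge2$. The same formula gives $-K_F\cdot C\ge m+1$ if $C$ is not contracted by $g$, so $\iota_g\ge m+1$. But Proposition \ref{count}.2, applied to $g:F\to\Gr(m-c,m)$, gives $\iota_g\le m$. This is a contradiction.
\end{proof}

\begin{example}\label{ex1}
The bound of Theorem \ref{applications}.B is attained for all $1\le c<m$. Let
$$
X=\{(\Lambda,v)\in\Gr(c,m)\times\C^m:\ v\in\Lambda\}
$$
be the total space of the tautological subbundle, and let $\varphi:X\to\C^m$ be the second projection. The scheme-theoretic fibre over $0$ is the zero section, which is smooth of codimension $c$. The divisor $-K_X$ is $m-1$ times the pull-back of the Pl\"ucker class. Hence every curve in this fibre has anticanonical degree at least $m-1$.
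\end{example}

\begin{example}\label{ex2}
We show that Theorem \ref{applications}.B fails for singular fibres. Fix $k\ge 3$ and write $V=K\oplus V'$, with $\dim K=4$ and $\dim V'=2k-4$. Let $\omega_0$ be a skew form on $V$ with kernel $K$, and put
$$
Z=\omega_0+\textstyle\bigwedge^2K^*\subset\bigwedge^2V^*,\qquad \dim Z=6 .
$$

The variety
$$
\mathcal X=\{(\Lambda,\omega)\in\Gr(k,2k)\times\textstyle\bigwedge^2V^*:\ \omega|_\Lambda=0\}
$$
is a vector bundle over $\Gr(k,2k)$. Its general fibre over $\bigwedge^2V^*$ is a Lagrangian Grassmannian, which is connected of dimension $k(k+1)/2$. By Stein factorization all the fibres are connected. Let $\varphi:X\to Z$ be the restriction of this family to $Z$.

The tangent space to the $\GL(V)$-orbit of a form $\omega$ consists of the forms which vanish on $\bigwedge^2\ker\omega$. For $\omega\in Z$ we have $\ker\omega\subset K$, so the action map $\GL(V)\times Z\to\bigwedge^2V^*$ is smooth. The pull-back of $\mathcal X$ by this map is isomorphic to $\GL(V)\times X$. Hence $X$ is smooth of dimension $6+k(k+1)/2$. It is connected because $Z$ and the fibres are.

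In $\Gr(k,2k)\times Z$, the variety $X$ is the zero scheme of a regular section of $\bigwedge^2U^*$, where $U$ is the tautological subbundle. If $L$ denotes the Pl\"ucker class, adjunction gives
$$
-K_X=\big(2k-(k-1)\big)L=(k+1)L .
$$
So $\varphi$ is a Fano-Mori contraction, and every contracted curve has anticanonical degree at least $k+1$.

Now consider the subspaces $\Lambda$ in the fibre over $\omega_0$ with $\dim(\Lambda\cap K)=2$. Such a subspace is given by a plane $A\subset K$, a Lagrangian subspace $B\subset V'$ and a linear map $B\to K/A$. These data depend on
$$
4+\frac{(k-2)(k-1)}2+2(k-2)=\frac{k(k+1)}2+1
$$
parameters. Thus the fibre dimension jumps at $\omega_0$, although $m=6$ and $k$ is arbitrary.
\end{example}

\begin{remark}
For a homogeneous variety $Y$ of Picard number one which is not minuscule, Theorem \ref{main} gives only $\iota_X\le h$, and $h>i_Y$. The bound $i_Y$ cannot be reached from complex cohomology rings alone. Indeed, by \eqref{borel} the Lagrangian Grassmannian $C_r/P_r$, of index $r+1$, has the same cohomology ring as the spinor variety $B_r/P_r$, of index $2r$.
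\end{remark}

\end{document}
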